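\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Asymptotically Optimal Resilient Boolean Functions of Order Close to Half the Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A method is given for rounding a real function to a Boolean function while a prescribed part of its Walsh spectrum is kept exactly. It yields $n$-variable, $m$-resilient functions with nonlinearity $2^{n-1}-(1+o(1))2^{n/2-1}$ for all $m\le n/2-2\sqrt{n\ln n}$. Earlier constructions of this quality need $m<n/4$, and the constant $1/2$ is best possible. For even $n$ the degree can be optimized at the same time, and the distance to the bent bound is smaller than in earlier constructions for all $m\ge 2$ when $n$ is large. A conjecture of Zhang and Xiao is disproved. Finally, for every order of resiliency, the least possible Walsh maximum is determined up to a factor $O(n^{7/4})$.
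\end{abstract}

\section{Introduction}

A Boolean function that combines the registers of a stream cipher should be far from every affine function, and it should stay balanced when a few inputs are fixed. These two requirements, nonlinearity and resiliency, compete with each other and with the algebraic degree. As usual, an $(n,m,d,N_f)$ function has $n$ variables, is $m$-resilient, and has degree $d$ and nonlinearity $N_f$.

Bent functions \cite{Rothaus} have the largest nonlinearity, $2^{n-1}-2^{n/2-1}$, but none of them is resilient. We measure the price of resiliency by the \emph{deficit}
\[
\Delta_f=2^{n-1}-2^{n/2-1}-N_f .
\]
For even $n$, $f$ is \emph{strictly almost optimal} (SAO) if $N_f>2^{n-1}-2^{n/2}$. A sequence of functions is \emph{asymptotically optimal} if $\Delta_f=o(2^{n/2})$. We ask for which $m$ such functions exist, and how small the deficit can be. Put $B(n,m)=\sum_{i\le m}\binom ni$.

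The closest earlier results are as follows.

1) For $m\le n-2$, an $m$-resilient function has degree at most $n-m-1$ \cite{Siegenthaler}, and its Walsh values are divisible by $2^{m+2}$ \cite{SM}. Hence SAO functions have $m\le n/2-3$. By Parseval's equation, asymptotic optimality requires $B(n,m)=o(2^n)$, that is, $(n/2-m)/\sqrt n\to\infty$.

2) Seberry, Zhang and Zheng \cite{Seberry} and Dobbertin \cite{Dobbertin} obtained balanced functions of deficit $O(2^{n/4})$ by replacing one linear piece of a Maiorana--McFarland (M-M) bent function.

3) Zhang and Xiao \cite{ZX} constructed SAO resilient functions from sets of disjoint spectra functions. The generalized M-M construction \cite{ZX2,ZP} refines their result, and their framework remains the basis of recent work \cite{Wang}. The main theorems of \cite{ZX,ZX2} need $m<n/4$, and the deficit that they guarantee is never below
\begin{equation}\label{old}
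\tfrac12\,2^{n/4}B(n/2,m)^{1/2}.
\end{equation}
For $m=1$, Zhang and Pasalic \cite{ZP2} reached a deficit of order $2^{n/4}$. For $m\ge2$ we know of no earlier bound of smaller order than (\ref{old}).

4) It was conjectured in \cite{ZX} that
\begin{equation}\label{conj}
\Delta_f\ge 2^{\lfloor n/4\rfloor+m-1}
\end{equation}
for all $m$-resilient functions with $n\ge12$ even and $m\le n/2-2$. The conjecture was restated for $m<\lceil n/4\rceil$ in \cite{ZX2}.

5) For high orders, Tarannikov \cite{Tar,Tar2} attained the bound $N_f\le2^{n-1}-2^{m+1}$ for $m\ge(0.5789\ldots+o(1))n$.

6) Schmidt \cite{Schmidt} used discrepancy theory to show that asymptotically optimal functions, with no resiliency required, also exist for odd $n$. Fourier integrals were used to count correlation-immune functions of low order \cite{Canfield} and to prove the existence of orthogonal arrays \cite{KLP}.

In this paper we prove that for large even $n$ and all $m\le n/2-2\sqrt{n\ln n}$ there is an $m$-resilient function with
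\begin{equation}\label{new}
\Delta_f\le Cn^{7/4}\,2^{n/4}B(n,m)^{1/4}\le Cn^{-1/4}2^{n/2}.
\end{equation}
By item 1), this range of $m$ is optimal up to a factor $O(\sqrt{\ln n})$ in the second-order term. For fixed $m$ we obtain the better bound $O((\log n)^{\lfloor m/2\rfloor}2^{n/4})$ explicitly. We also show that (\ref{conj}) fails for $0.16n\le m\le n/2-2$ when $n$ is large. All results are asymptotic, and we claim no new records for small $n$.

The proof of (\ref{new}) rounds one binary digit at a time, as in \cite{LSV}. Each digit is removed with a Fourier integral, as in \cite{Canfield,KLP}. The main new ingredient is the estimate that controls this integral (Lemma 8), which rests on the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}.

Section 2 collects notation and known tools. Section 3 develops the rounding method, and Section 4 gives the main construction. Section 5 optimizes the degree. Section 6 treats fixed orders and very high orders. Section 7 states what remains open.

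\section{Preliminary}

Throughout, $n$ is sufficiently large. The letter $C$ denotes positive absolute constants that may change from line to line, while $C_1$ and $C_2$ are fixed once chosen. Let $G=\F_2^n$. The space $\R^G$ carries the standard inner product and the norms $\|\cdot\|$ (Euclidean) and $\|\cdot\|_\infty$. Put $\chi_u(x)=(-1)^{u\cdot x}$ and $\widehat F(u)=\langle F,\chi_u\rangle$. The Walsh spectrum of a Boolean function $f$ is $W_f=\widehat{(-1)^f}$, and
\[
N_f=2^{n-1}-\tfrac12\|W_f\|_\infty,\qquad \Delta_f=\tfrac12\big(\|W_f\|_\infty-2^{n/2}\big).
\]

\emph{Lemma 1 \cite{Xiao}:} $f$ is $m$-resilient if and only if $W_f(u)=0$ whenever $wt(u)\le m$.

For $\Omega\subset G$, let $V_\Omega$ be the span of $\{\chi_u: u\in\Omega\}$, and let $P_\Omega$ be the orthogonal projection onto it. The $V_\Omega$ are exactly the subspaces of $\R^G$ that are invariant under the translations of $G$.

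A subspace $X\subset\R^I$ is \emph{rational} if it is spanned by integer vectors. Then $h(X)$ denotes $\log_2$ of the determinant of the lattice $X\cap\Z^I$, with $h(0)=0$. The number $4^{h(X)}$ is a positive integer, so all minima taken below are attained. The function $h$ is \emph{submodular} \cite{Grayson}:
\[
h(X+Y)+h(X\cap Y)\le h(X)+h(Y).
\]
The next remark is standard in the theory of stable lattices \cite{Grayson}.

\emph{Lemma 2:} Let $\Phi$ be submodular on a family of subspaces that is closed under sums and intersections, and let $\Phi$ attain its minimum. If a finite group of linear maps preserves the family and $\Phi$, then some minimizer is invariant under the group.

\emph{Proof:} A sum of minimizers is a minimizer. Take the sum of an orbit. $\Box$

The reverse Minkowski theorem \cite[Theorem 1.2]{RS} states the following. If all sublattices of a lattice $L\subset\R^k$ have determinant at least $1$, then $\sum_{y\in L}e^{-\pi t^2\|y\|^2}\le3/2$ for $t=10(\ln k+2)$.

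\emph{Lemma 3:} Let $U\subset U'\subset\R^I$ be rational, with $|I|\le2^n$, and let $a\in\R$. Suppose that $h(X)-h(U)\ge a(\dim X-\dim U)$ for all rational $X$ between $U$ and $U'$. Then the integer vectors of $U'$ within distance $\sqrt s$ of $U$ lie in at most $\exp(Cn^24^{-a}s)$ cosets of $U$.

\emph{Proof:} Project $U'\cap\Z^I$ onto $U^\perp$. The primitive sublattices of the image have determinants $2^{h(X)-h(U)}$, so the theorem applies after scaling by $2^{-a}$. The number of cosets is therefore at most $1+e^x/2$, where $x=\pi t^24^{-a}s$. Being an integer, it is at most $e^x$. $\Box$

The next lemma is a form of the dual Sudakov inequality, with its usual proof \cite[Section 3.3]{LT}.

\emph{Lemma 4:} Let at most $4^n$ linear forms of norm at most $\lambda$ be given on a Euclidean space. A ball of radius $\sqrt s$ can be split into at most $\exp(Cn\lambda^2s/\gamma^2)$ parts, on each of which every form varies by at most $\gamma$.

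\emph{Proof:} If $2\lambda\sqrt s\le\gamma$, one part suffices. Otherwise, centre the ball at $0$, and let $K$ be the set on which all forms have modulus at most $\gamma/4$. The centred Gaussian measure of variance $v=\gamma^2/(Cn\lambda^2)$ in each direction gives $K$ mass at least $1/2$. Since $K=-K$, it gives $y+K$ mass at least $\frac12e^{-\|y\|^2/2v}$. So a maximal disjoint family of sets $y+K$, with $y$ in the ball, has at most $2e^{s/2v}$ members. The corresponding sets $y+2K$ cover the ball. $\Box$

We use two further inequalities.
\begin{itemize}
\item \emph{Pr\'ekopa--Leindler} \cite{Gardner}. If nonnegative integrable functions on a Euclidean space satisfy $\sqrt{f_1(x)f_2(y)}\le f_3(\frac{x+y}2)$ for all $x,y$, then $\sqrt{\int f_1\int f_2}\le\int f_3$.
\item \emph{Dudley} \cite[Theorem 8.1.6]{Ver}. Let a process $(\xi_\theta)$ be indexed by a finite metric space with metric $D\le1$ and covering numbers $\mathcal N(\gamma)$. Suppose $\Pr(|\xi_\theta-\xi_{\theta'}|>rLD(\theta,\theta'))\le6e^{-r^2/8}$ for all $r>0$. Then, with probability at least $1-2e^{-v^2}$, all differences $|\xi_\theta-\xi_{\theta'}|$ are at most $CL\big(v+\int_0^1\sqrt{\ln\mathcal N(\gamma)}\,d\gamma\big)$.
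\end{itemize}

\section{Rounding with Prescribed Walsh Values}

Fix a nonempty set $\Omega_0\subset G$ of density $\rho=|\Omega_0|/2^n\le n^{-6}$, and put
\[
\beta=n^2\rho,\qquad \eps=n^5\rho\le 1/n,\qquad a=\tfrac12\log_2(1/\beta)-1 .
\]
Then $0\le a\le n-2$. We first enlarge $\Omega_0$ slightly.

\emph{Lemma 5:} There is $\Omega\supset\Omega_0$ with $|\Omega|\le n|\Omega_0|$ such that $V=V_\Omega$ has the following properties.
\begin{itemize}
\item[(i)] $h(V)+\dim V\le\beta2^{n-1}$.
\item[(ii)] If $X$ is rational, $V\subset X\subset V_{\Omega^*}$ and $|\Omega^*|\le\beta2^n$, then $h(X)-h(V)\ge a(\dim X-\dim V)$.
\end{itemize}

\emph{Proof:} For any set $\Omega$ of size $r\ge1$ we have
\[
\tfrac r2\log_2(2^n/r)\le h(V_\Omega)\le rn/2 .
\]
The upper bound holds because the $\chi_u$ are orthogonal integer vectors. For the lower bound, take a nonzero $r\times r$ minor of a basis matrix of $V_\Omega\cap\Z^G$. Its modulus is at least $1$, and it equals $2^{h(V_\Omega)}$ times the modulus of the same minor of the orthonormal basis $(2^{-n/2}\chi_u)$. By Hadamard's inequality, the latter is at most $(r/2^n)^{r/2}$.

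Among the sets $\Omega\supset\Omega_0$ of size at most $\beta2^n$, choose one that minimizes $h(V_\Omega)-a|\Omega|$. The two bounds give
\[
|\Omega|\le h(V)-a|\Omega|\le h(V_{\Omega_0})\le n|\Omega_0|/2 .
\]
Hence $h(V)+|\Omega|\le(a+2)n|\Omega_0|/2\le\beta2^{n-1}$. By Lemma 2, the minimum of $h(X)-a\dim X$ over rational $X$ between $V$ and $V_{\Omega^*}$ is attained at a translation-invariant subspace. By the choice of $\Omega$, it is attained at $V$. $\Box$

From now on $\Omega$ and $V$ are those of Lemma 5. The next lemma recovers the elements of $V$ from a few coordinates, in a way that respects both size and integrality.

\emph{Lemma 6:} There are a set $I\subset G$ with $|I|\le\beta2^{n-1}$, a rational subspace $U$ with $V|_I\subset U\subset\R^I$, and a linear map $\Gamma:U\to\R^G$ such that
\begin{itemize}
\item[(i)] $\Gamma(\theta|_I)=\theta$ for $\theta\in V$, $\Gamma(U\cap\Z^I)\subset\Z^G$, and $\|\Gamma y\|_\infty\le2\|y\|$;
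\item[(ii)] $U$ minimizes $h(X)+2\dim X$ over the rational $X$ with $V|_I\subset X\subset\R^I$.
\end{itemize}

\emph{Proof:} Put $\psi(X)=h(X)+\dim X$. Let $X'$ be obtained from a rational subspace $X$ by deleting one coordinate. If this projection is not injective on $X$, then $\psi(X)=\psi(X')+1$. Otherwise $X$ is the graph of a linear form $\ell$ on $X'$, and
\[
2^{\psi(X)-\psi(X')}=j\sqrt{1+\|\ell\|^2},
\]
where $j$ is the index of the projected integer points of $X$ in the integer points of $X'$. Thus $\psi(X')\le\psi(X)$. Moreover, if $\psi(X)<\psi(X')+1$, then $X$ is the graph of a form of norm less than $2$ that is integral on the integer points of $X'$.

Let $\varphi(I)$ be the minimum of $\psi(X)$ over rational $X$ with $V|_I\subset X\subset\R^I$. Then $\varphi(\emptyset)=0$ and $\varphi(I)\le\psi(V)\le\beta2^{n-1}$. Choose a maximal set $I$ with $\varphi(I)\ge|I|$. For $x\notin I$, let $X_x$ attain $\varphi(I\cup\{x\})$, and let $X'_x$ be its projection to $\R^I$. By maximality,
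\[
\varphi(I)\le\psi(X'_x)\le\psi(X_x)<\varphi(I)+1 .
\]
So $X_x$ is the graph of a form $\ell_x$ on $X'_x$ of the kind just described.

Choose $U$ as in (ii). If $U\not\subset X'_x$, then (ii) gives $\psi(U\cap X'_x)\ge\psi(U)+1$. Submodularity then gives $\psi(U+X'_x)\le\psi(X'_x)-1<\varphi(I)$, which is impossible. Hence every $\ell_x$ is defined on $U$. Put $(\Gamma y)(x)=y(x)$ for $x\in I$, and $(\Gamma y)(x)=\ell_x(y)$ otherwise. Since $X_x$ contains the restriction of $V$, (i) follows. $\Box$

\emph{Lemma 7:} For every subspace $W\subset\R^G$ there is a set $\Omega^*$ with $|\Omega^*|\le2\dim W$ such that the intersection of $n+1$ independent uniformly random translates of $W$ lies in $V_{\Omega^*}$ with probability at least $1/2$.

\emph{Proof:} Write $W^t$ for the translate of $W$ by $t\in G$. The function $\Phi(X)=\frac12\dim X-\Ex_t\dim(X\cap W^t)$ is submodular on all subspaces and takes finitely many values. By Lemma 2 it has a minimizer $V^*=V_{\Omega^*}$, and $\Phi(V^*)\le\Phi(0)=0$ gives $|\Omega^*|\le2\dim W$.

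Submodularity gives $\Phi(X\cap V^*)\le\Phi(X)$ for all $X$. In terms of $e(X)=\dim X-\dim(X\cap V^*)$, this says that $\Ex_t\,e(X\cap W^t)\le e(X)/2$. Starting from $X=\R^G$, after $n+1$ intersections the mean of $e$ is at most $1/2$. $\Box$

Let $T=V/(V\cap\Z^G)$, and let $D$ be the metric on this torus induced by $\|\cdot\|_\infty$. Write $|y|_\Z$ for the distance from a real number $y$ to $\Z$. For $\theta\in T$ and $Z\subset G$ put
\[
\En_Z(\theta)=\sum_{x\in Z}|\theta(x)|_\Z^2,\qquad \En=\En_G,\qquad T_s=\{\theta\in T:\En(\theta)\le s\}.
\]
Let $M(s,\gamma)$ be the largest size of a subset of $T_s$ whose pairwise distances exceed $\gamma$.

\emph{Lemma 8:} For $s,\gamma>0$, we have $\ln M(s,\gamma)\le C\rho s\,(n^5+n^2/\gamma^2)$.

\emph{Proof:} Let $\mathcal P$ be such a subset, with representatives chosen in $V$. Write each $\theta\in\mathcal P$ as $\theta=w+y$, with $w\in\Z^G$ and $\|y\|^2=\En(\theta)\le s$.

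Let $k=n+1$. Translate the data of Lemma 6 by random $t_1,\dots,t_k\in G$ to obtain $(I_i,U_i,\Gamma_i)$. Apply Lemma 7 to $W=\Gamma(U)$. With probability at least $1/2$,
\begin{equation}\label{cap}
V\subset\bigcap_i\Gamma_i(U_i)\subset V^*=V_{\Omega^*},\qquad|\Omega^*|\le\beta2^n .
\end{equation}
Let $\pi:\R^G\to\bigoplus_i\R^{I_i}$ be the restriction map. For each $\theta$ we have $\Ex\|\pi y\|^2\le k\beta s/2$. By Markov's inequality we can fix the $t_i$ so that (\ref{cap}) holds and the average of $\|\pi y\|^2$ over $\mathcal P$ is at most $3k\beta s/2$. The set $\mathcal P'$ of points with $\|\pi y\|^2\le s':=4k\beta s$ then contains more than half of $\mathcal P$. Thus $|\mathcal P|\le2|\mathcal P'|-1\le|\mathcal P'|^2$. We split $\mathcal P'$ four times.

(a) Put $\mathbf U=\bigoplus_iU_i$. Apply Lemma 2 to $h(X)+2\dim X$ on the rational $X\supset\mathbf U$, with the group that changes the signs of the $k$ blocks. An invariant subspace is a direct sum over the blocks, so by Lemma 6(ii), $\mathbf U$ is a minimizer. Since $\pi\theta\in\mathbf U$, the integer vector $\pi w$ is within $\sqrt{s'}$ of $\mathbf U$. By Lemma 3 with exponent $-2$, the set $\mathcal P'$ splits into at most $\exp(Cn^2s')$ classes on which $\pi w$, and hence $\pi y$, is constant modulo $\mathbf U$.

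(b) Apply Lemma 4 to the $k2^n$ coordinates of the maps $\Gamma_i$. Each class splits into at most $\exp(Cns')$ parts such that, for $\theta=w+y$ and $\theta'=w'+y'$ in one part, the vectors
\[
\eta_i=\Gamma_i\big((y-y')|_{I_i}\big)=\theta-\theta'-\Gamma_i\big((w-w')|_{I_i}\big)
\]
satisfy $\|\eta_i\|_\infty\le1/4$. All $\eta_i$ are congruent to $\theta-\theta'$ modulo $\Z^G$, so they are one and the same vector. Fix $\theta'$ in each part, and call this vector $\eta(\theta)$. It lies in $V^*$ by (\ref{cap}), and $\|\eta(\theta)\|\le\|y-y'\|\le2\sqrt s$.

(c) The integer vector $\theta-\theta'-\eta(\theta)$ lies in $V^*$, within $2\sqrt s$ of $V$. We have $4^{-a}=4\beta$. By Lemmas 5(ii) and 3, each part splits into at most $\exp(Cn^2\beta s)$ parts on which $\eta(\theta)$ is constant modulo $V$.

(d) Each coordinate is a form of norm $\sqrt{|\Omega|/2^n}\le\sqrt{n\rho}$ on $V$. By Lemma 4, each part splits into at most $\exp(Cn^2\rho s/\gamma^2)$ parts on which $\|\eta(\theta)-\eta(\tilde\theta)\|_\infty\le\gamma$.

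For $\theta,\tilde\theta$ in one final part, $\theta-\tilde\theta-(\eta(\theta)-\eta(\tilde\theta))\in V\cap\Z^G$. So $D(\theta,\tilde\theta)\le\gamma$, and therefore $\theta=\tilde\theta$. Multiplying the four counts proves the lemma. $\Box$

Put $\gamma_0=1/(24n)$, and fix $C_1$ such that $\ln M(s,\gamma_0)\le C_1\eps s$. Put $s_j=2^{j-1}/(C_1\eps)$ for $j\ge0$. Then
\begin{equation}\label{pack}
M(s_j,\gamma_0)\le\exp(2^{j-1}),\qquad T_{s_n}=T .
\end{equation}

\emph{Definition 1:} A set $Z\subset G$ is \emph{$\delta$-good} if $\En_Z(\theta)\ge\delta\En(\theta)$ whenever $\En(\theta)>s_0$. It is \emph{admissible} if some integer vector orthogonal to $V$ is odd exactly on $Z$. We write $\mathcal S(Z)$ for the set of vectors orthogonal to $V$ that are $\pm1$ on $Z$ and $0$ elsewhere.

The set $G$ is $1$-good. It is admissible because $\chi_u\perp V$ for $u\notin\Omega$.

\emph{Lemma 9:} Let $Z$ be admissible and $\sqrt\eps$-good. Then $\mathcal S(Z)\ne\emptyset$, and a uniformly random $\sigma\in\mathcal S(Z)$ satisfies
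\begin{equation}\label{subg}
\Pr\big(|\langle\lambda,\sigma\rangle|>r\|\lambda\|\big)\le6e^{-r^2/8}\qquad(\lambda\in\R^G,\ r>0).
\end{equation}

\emph{Proof:} Let $\sigma$ be $\pm1$ on $Z$ and $0$ elsewhere. By admissibility, $\langle\sigma,w\rangle$ is even for $w\in V\cap\Z^G$. So $e^{\pi i\langle\sigma,\theta\rangle}$ is a character of $T$, which is trivial exactly when $\sigma\perp V$. Integrating against Haar probability measure gives
\begin{equation}\label{fourier}
2^{-|Z|}\sum_{\sigma\in\mathcal S(Z)}e^{\langle\lambda,\sigma\rangle}=\int_T\prod_{x\in Z}\cosh\big(\lambda_x+\pi i\theta(x)\big)\,d\theta .
\end{equation}
Put $\omega(y)=\max(|\cos\pi y|,1/2)$ and $\Pi(\theta)=\prod_{x\in Z}\omega(\theta(x))$. Let $T^\circ$ be the closed ball of radius $1/3$ about $0$ in $T$. We claim that
\begin{equation}\label{minor}
\int_{T\setminus T^\circ}\Pi\le\frac12\int_{T^\circ}\Pi .
\end{equation}

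First, for real $b,c$ with $|b|\le1/12$,
\begin{equation}\label{omega}
\omega(c+b)\,\omega(c-b)\le\omega(b)^2\exp(-|c|_\Z^2).
\end{equation}
To see this we may assume $b\ge0$ and $0\le c\le1/2$. If $c\le1/4$, the left side equals $\cos^2\pi b-\sin^2\pi c\le\cos^2\pi b\,\cos^2\pi c$, which suffices. If $c>1/4$, it is at most $2^{-1/2}<e^{-1/4}\cos^2(\pi/12)$.

For $0\le j\le n$, put $r_j=(2n-j)\gamma_0\le1/12$, and let $X_j$ be the closed $r_j$-neighbourhood of $T_{s_j}$. By (\ref{pack}), $M(s_0,\gamma_0)=1$. So $T_{s_0}$ lies within $\gamma_0$ of $0$, and $X_0\subset T^\circ$. Also $X_n=T$. For $j\ge1$, the set $X_j$ is covered by at most $\exp(2^{j-1})$ closed balls of radius $r_j+\gamma_0=r_{j-1}$. Take one such ball, with centre $\theta_0$, and let
\[
Y=\{\eta\in V:\ \|\eta\|_\infty\le r_{j-1},\ \theta_0+\eta\notin X_{j-1}\}.
\]
For $\eta,\eta'\in Y$, put $b=(\eta-\eta')/2$ and $c=\theta_0+(\eta+\eta')/2$. The point $c$ is within $r_{j-1}$ of $\theta_0+\eta\notin X_{j-1}$. Hence $\En(c)>s_{j-1}$, and so $\En_Z(c)\ge\sqrt\eps\,s_{j-1}$. By (\ref{omega}),
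\[
\sqrt{\Pi(\theta_0+\eta)\,\Pi(\theta_0+\eta')}\le e^{-\sqrt\eps\,s_{j-1}/2}\,\Pi(b),\qquad\|b\|_\infty\le1/12 .
\]
Apply the Pr\'ekopa--Leindler inequality on $V$ to $f_1(\eta)=\Pi(\theta_0+\eta)1_Y(\eta)$ and $f_2(\eta)=f_1(-\eta)$. Balls of radius less than $1/2$ in $V$ map injectively into $T$, so
\[
\int_{\theta_0+Y}\Pi\le e^{-\sqrt\eps\,s_{j-1}/2}\int_{T^\circ}\Pi .
\]
The sets $X_j\setminus X_{j-1}$ cover $T\setminus T^\circ$. Since $\eps\le1/n$,
\[
\sum_{j\ge1}\exp\Big(2^{j-1}\Big(1-\frac1{4C_1\sqrt\eps}\Big)\Big)\le\frac12 ,
\]
and (\ref{minor}) follows.

For $\lambda=0$, the integrand in (\ref{fourier}) equals $\Pi$ on $T^\circ$ and has modulus at most $\Pi$ everywhere. So the integral is at least $\frac12\int_{T^\circ}\Pi>0$. For real $t,y$,
\[
|\cosh(t+\pi iy)|^2=\sinh^2t+\cos^2\pi y\le\omega(y)^2(1+4\sinh^2t)\le\omega(y)^2e^{4t^2}.
\]
So for general $\lambda$ the integral is at most $\frac32e^{2\|\lambda\|^2}\int_{T^\circ}\Pi$. Thus $\Ex e^{\langle\lambda,\sigma\rangle}\le3e^{2\|\lambda\|^2}$, and Markov's inequality gives (\ref{subg}). $\Box$

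The chaining argument in the next lemma follows the pattern of \cite{RV}.

\emph{Lemma 10:} There is a constant $C_2\ge1$ such that the following holds with $\kappa=C_2\sqrt\eps$. Let $Z$ be admissible and $\delta$-good, with $\delta\ge\kappa$, and let $\tau\in\{\pm1\}^G$. Then there is $\sigma\in\mathcal S(Z)$ with $\|\widehat\sigma\|_\infty\le4\sqrt{n|Z|}$ such that both sets $\{x:\sigma_x=\tau_x\}$ and $\{x:\sigma_x=-\tau_x\}$ are $\frac{\delta-\kappa}2$-good.

\emph{Proof:} Take $\sigma$ uniformly in $\mathcal S(Z)$. By (\ref{subg}), the bound on $\widehat\sigma$ fails with probability at most $6\cdot2^ne^{-2n}$. Put $\xi_\theta=\sum_x\tau_x\sigma_x|\theta(x)|_\Z^2$. It suffices to show that, with probability at least $1/2$, we have $|\xi_\theta|\le\kappa\En(\theta)$ whenever $\En(\theta)>s_0$.

Fix $1\le j\le n$, and put $s=s_j$. Take a maximal subset of $T_s$ that contains $0$ and has pairwise distances greater than $2^{-n}$. Passing from $\theta\in T_s$ to a nearest point of this set changes $\xi_\theta$ by at most $1$. For $\theta,\theta'\in T_s$, the coefficient vector of $\xi_\theta-\xi_{\theta'}$ has norm at most $2\sqrt s\,\min(D(\theta,\theta'),1)$. So Dudley's inequality applies to this set, with the metric $\min(D,1)$ and $L=2\sqrt s$. By Lemma 8, its integral is at most
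\[
\int_0^1\sqrt{\ln M\big(s,\max(\gamma,2^{-n})\big)}\,d\gamma\le C\sqrt{\rho s}\,(n^{5/2}+n^2)\le C\sqrt{\eps s}.
\]
Take $v^2=2^{j+2}=8C_1\eps s$, and note that $\xi_0=0$ and $\sqrt\eps\,s\ge1$. With probability at least $1-2\exp(-2^{j+2})$, we get $|\xi_\theta|\le\frac12C_2\sqrt\eps\,s_j$ on all of $T_{s_j}$, for a suitable absolute constant $C_2$. Now sum the failure probabilities over $j$, and use this bound when $s_{j-1}<\En(\theta)\le s_j$. $\Box$

\emph{Lemma 11 (rounding):} Let $z\in\Z^G$ have only odd entries. Let $F\in z+V^\perp$ satisfy $1-39\kappa\le|F(x)|\le1-33\kappa$ for all $x$. Then there is $F^*\in\{\pm1\}^G$ with
\[
F^*\in z+V^\perp,\qquad\|\widehat{F^*}-\widehat F\|_\infty\le C\sqrt{n\kappa2^n}.
\]

\emph{Proof:} For $j\ge-1$, let $\mathcal L_j$ be the set of vectors in $z+V^\perp$ with all entries in $1+2^{-j}\Z$. For $j\ge0$ and $Y\in\mathcal L_j$, let $Z_j(Y)$ be the set on which $2^j(Y-1)$ is odd. The vector $2^j(Y-z)$ shows that $Z_j(Y)$ is admissible. We use two operations on $Y\in\mathcal L_j$.

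\emph{Refreshing.} By Lemma 10, choose $\sigma'\in\mathcal S(G)$ with $\|\widehat{\sigma'}\|_\infty\le4\sqrt{n2^n}$. Put $\tau=-\sigma'$ on $Z_j(Y)$ and $\tau=\sigma'$ elsewhere, and take $\sigma\in\mathcal S(G)$ from Lemma 10. Then $Y'=Y+2^{-j}(\sigma+\sigma')/2$ lies in $\mathcal L_j$, and $Z_j(Y')=\{x:\sigma_x=\tau_x\}$ is $\frac{1-\kappa}2$-good.

\emph{Removing a digit.} Suppose that $Z_j(Y)$ is $\delta$-good, with $\delta\ge\kappa$. Choose $\tau_x\equiv2^j(Y(x)-1)\pmod4$ on $Z_j(Y)$, and take $\sigma\in\mathcal S(Z_j(Y))$ from Lemma 10. Both vectors $Y'=Y\pm2^{-j}\sigma$ lie in $\mathcal L_{j-1}$. If $j\ge1$, then $Z_{j-1}(Y')$ contains $\{x:\pm\sigma_x=\tau_x\}$, so it is $\frac{\delta-\kappa}2$-good.

Choose $K$ with $4\kappa\le2^{-K}<8\kappa$. As $V^\perp$ is rational, there are $J\ge K$ and $F_J\in\mathcal L_J$ with $\|F_J-F\|_\infty\le\kappa2^{-n}$. For $j=J,\dots,K$, obtain $F_{j-1}$ from $F_j$ by refreshing and then removing a digit. Since $\sum_{j\ge K}2\cdot2^{-j}<32\kappa$,
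\[
\|F_{K-1}-F\|_\infty\le33\kappa,\qquad\|\widehat F_{K-1}-\widehat F\|_\infty\le C\kappa\sqrt{n2^n}.
\]
In particular $\|F_{K-1}\|_\infty\le1$. Also $Z_{K-1}(F_{K-1})$ is $(\frac14-\kappa)$-good.

For $j=K-1,\dots,0$, obtain $F_{j-1}$ by only removing a digit. This is possible because, by induction, $Z_j(F_j)$ is $(2^{j-K-1}-\kappa)$-good, and $2^{-K-1}-\kappa\ge\kappa$. On $Z_j(F_j)$ we have $|F_j|\le1-2^{-j}$, so all entries stay in $[-1,1]$.

Let $g$ be the sign vector of $F$. At each of these steps, choose the sign $\pm$ so that $\langle g,F_{j-1}\rangle\ge\langle g,F_j\rangle$. Then
\[
2^{-j}|Z_j(F_j)|\le2^n-\langle g,F_j\rangle\le2^n-\langle g,F_{K-1}\rangle\le72\kappa2^n .
\]
So these steps change each Walsh value by at most
\[
\sum_{j\ge0}2^{-j}\cdot4\sqrt{72n\kappa2^{n+j}}\le C\sqrt{n\kappa2^n}.
\]
The entries of $F^*=F_{-1}$ are odd integers in $[-1,1]$, as required. $\Box$

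\section{Main Construction}

We start from a bent function whose component in $V$ is uniformly small.

\emph{Lemma 12:} For even $n$ and every nonempty $\Omega\subset G$, there is a bent function $g$ with $\|P_\Omega(-1)^g\|_\infty\le4n\sqrt{|\Omega|/2^n}$.

\emph{Proof:} Put $q=2^{n/2}$ and $A=|\Omega|$. For $b\in\F_2^{n/2}$, let $\Omega_b=\{c:(b,c)\in\Omega\}$. The statement is invariant under invertible linear maps of $G$. After a random such map, two distinct points have the same first half with probability at most $1/q$. So we may assume $\sum_b|\Omega_b|^2\le A+A^2/q$. This means $\sum_b(|\Omega_b|-A/q)^2\le A$, and hence $|\Omega_b|\le A/q+\sqrt A\le2\sqrt A$.

Let $g$ be the dual of the M-M bent function $c\cdot\phi(b)\oplus e(b)$, where $\phi$ is a permutation of $\F_2^{n/2}$ and $e$ is a Boolean function. With $S_b(v)=\sum_{c\in\Omega_b}(-1)^{c\cdot v}$,
\begin{equation}\label{proj}
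\big(P_\Omega(-1)^g\big)(x,y)=\frac1q\sum_b(-1)^{e(b)\oplus b\cdot x}S_b(\phi(b)+y).
\end{equation}
Here $S_b^2\le4A$, and the mean of $S_b^2$ is $|\Omega_b|$.

Choose $\phi$ at random, and fix $y$. Divide the indices $b$ into two halves, and expose the values of $\phi$ on one half in turn. Each value is uniform on at least $q/2$ points. Since $e^t\le1+2t$ on $[0,1]$, the conditional mean of $\exp(S_b(\phi(b)+y)^2/4A)$ is at most $\exp(|\Omega_b|/A)$. So the sum of $S_b(\phi(b)+y)^2$ over a half exceeds $4nA$ with probability at most $e^{1-n}$. Hence some $\phi$ satisfies $\sum_bS_b(\phi(b)+y)^2\le8nA$ for all $y$.

Now choose $e$ at random. By Hoeffding's inequality, the sum in (\ref{proj}) exceeds $4n\sqrt A$ in modulus with probability at most $2e^{-n}$. A union bound over $(x,y)$ finishes the proof. $\Box$

\emph{Construction 1:} Let $n$ be even, and let $\Omega_0$, $\Omega$ and $\kappa$ be as in Section 3. Take $g$ from Lemma 12 and a point $u_1\notin\Omega$. Put
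\begin{equation}\label{F}
F=(1-36\kappa)\big((-1)^g-P_\Omega(-1)^g\big),\qquad z=\chi_{u_1}.
\end{equation}
Define $f$ by $(-1)^f=F^*$, where $F^*$ is given by Lemma 11.

\emph{Remark 1:} We have $\|P_\Omega(-1)^g\|_\infty\le4n^{3/2}\sqrt\rho\le\kappa$. Hence $1-37\kappa\le|F|\le1-35\kappa$. Both $F$ and $z$ are orthogonal to $V$, so Lemma 11 applies.

\emph{Theorem 1:} Let $n$ be even and large, and let $\Omega_0\subset\F_2^n$ be any set with $1\le|\Omega_0|\le2^n/n^6$. The function $f$ of Construction 1 satisfies $W_f=0$ on $\Omega_0$, and
\begin{equation}\label{main}
N_f\ge2^{n-1}-2^{n/2-1}-Cn^{7/4}\big(2^n|\Omega_0|\big)^{1/4}.
\end{equation}
In particular, for every $0\le m\le n/2-2\sqrt{n\ln n}$ there is an $m$-resilient function that satisfies (\ref{new}). It is SAO and asymptotically optimal.

\emph{Proof:} Since $F^*\perp V$, the spectrum $W_f$ vanishes on $\Omega\supset\Omega_0$. Since $g$ is bent, $\|\widehat F\|_\infty\le2^{n/2}$. By Lemma 11,
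\[
\|W_f\|_\infty\le2^{n/2}+C\sqrt{n\kappa2^n}\le2^{n/2}+Cn^{7/4}\rho^{1/4}2^{n/2},
\]
which is (\ref{main}). Now take $\Omega_0=\{u:wt(u)\le m\}$. Hoeffding's inequality gives $\rho\le\exp(-2(n/2-m)^2/n)\le n^{-8}$, and $f$ is $m$-resilient by Lemma 1. $\Box$

\emph{Corollary 1:} Asymptotically optimal $m$-resilient functions with $m=\lfloor n/2-2\sqrt{n\ln n}\rfloor$ exist for odd $n$ as well.

\emph{Proof:} Let $\delta>0$. By \cite{Schmidt}, there are an odd $n_0$ and a function $g_0$ of $n_0$ variables with $\|W_{g_0}\|_\infty\le(1+\delta)2^{n_0/2}$. Apply Theorem 1 on $n-n_0$ variables, where the Hamming ball of radius $m$ has density at most $n^{-8+o(1)}$. The direct sum of the resulting function with $g_0$ is $m$-resilient, and its Walsh maximum is at most $(1+\delta+o(1))2^{n/2}$. Let $\delta$ tend to $0$. $\Box$

\emph{Remark 2:}

1) For $8\le m<n/4$ we have $B(n/2,m)^2/B(n,m)\ge\frac23\,3^{-m}\binom{n/2}m\ge n^8/C$. So (\ref{new}) is of smaller order than (\ref{old}) in this whole range. Smaller $m$ are treated in Section 6.

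2) Let $H$ be the binary entropy function, and let $m=\mu n$ with $0<\mu<1/4$. The exponent of the deficit drops from $(1+H(2\mu))n/4$ in (\ref{old}) to $(1+H(\mu))n/4$ in (\ref{new}).

\emph{Example 1:} Let $m=\lfloor n/5\rfloor$. The bound (\ref{old}) exceeds $2^{0.492n}$, and the conjecture (\ref{conj}) predicts a deficit of order at least $2^{0.45n}$. Theorem 1 gives $\Delta_f\le2^{0.431n}$ for large even $n$.

\section{Degree Optimization}

Lemma 11 can also prescribe nonzero Walsh values. This lets us force the largest possible degree.

\emph{Construction 2:} Let $n$ be even and $0\le m\le n/2-2\sqrt{n\ln n}$. Take $\Omega_0=\{u:wt(u)\le m+1\}$, so that $\rho\le2n^{-8}$. For disjoint pairs of indices $\{b_0,c_0\},\dots,\{b_m,c_m\}$, put
\[
\zeta(x)=\prod_{i=0}^m(x_{b_i}-x_{c_i})\in\{0,\pm1\}
\]
if $x$ vanishes outside these pairs, and $\zeta(x)=0$ otherwise. Choose the pairs so that $\|P_\Omega\zeta\|_\infty\le\kappa$. With $F$ and $z$ as in (\ref{F}), apply Lemma 11 to $F-2P_\Omega\zeta$ and $z-2\zeta$, and write the result as $(-1)^{f'}$.

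\emph{Theorem 2:} The function $f'$ is well defined. It is an $(n,m,n-m-1,N_{f'})$ function with
\[
\Delta_{f'}\le Cn^{7/4}\,2^{n/4}B(n,m+1)^{1/4}\le Cn^{-1/4}2^{n/2}.
\]

\emph{Proof:} We have $\widehat\zeta(u)=\pm2^{m+1}$ if $u_{b_i}\ne u_{c_i}$ for all $i$, and $\widehat\zeta(u)=0$ otherwise. If the pairs are chosen at random, the first case occurs for a given $u$ with probability at most
\[
\prod_{i=0}^m\frac{n-2i}{2(n-2i-1)}\le n2^{-m-1}.
\]
So for some choice of the pairs,
\[
\|P_\Omega\zeta\|_\infty\le2^{-n}\sum_{u\in\Omega}|\widehat\zeta(u)|\le n^2\rho\le\kappa .
\]
By Remark 1, Lemma 11 then applies. The Walsh values of $F-2P_\Omega\zeta$ have modulus at most $2^{n/2}$, so the bound on $\Delta_{f'}$ follows as in Theorem 1.

On $\Omega$ we have $W_{f'}=-2\widehat\zeta$. Thus $f'$ is $m$-resilient, and $W_{f'}(u_0)=\pm2^{m+2}$ for the vector $u_0$ with support $\{b_0,\dots,b_m\}$. Let $Q$ be the subcube on which all $x_{b_i}$ vanish. Summing $W_{f'}(u)$ over all $u$ whose support lies in that of $u_0$ gives
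\[
\pm2^{m+2}=2^{m+1}\sum_{x\in Q}(-1)^{f'(x)}.
\]
So $f'$ has odd weight on $Q$, and $\deg f'\ge\dim Q=n-m-1$. Equality holds by \cite{Siegenthaler}. $\Box$

\section{Improved Versions for Fixed and for High Orders}

For fixed $m$, an explicit construction does better than Theorem 1. As in \cite{Seberry,Dobbertin,ZX}, we replace some linear pieces of a bent function. The new point is that a decision tree reduces the number of replaced pieces from order $n^m$ to a power of $\log n$.

\emph{Construction 3:} Fix $m\ge1$, and let $n$ be even and large in terms of $m$. Call $u$ \emph{light} if $wt(u)\le m$. Put $r=\lceil m\log_2n\rceil+1$. Reserve the first $4mr$ coordinates, and divide the others into $4m$ blocks of size at most $n/4m$. On each block choose an ordered list of at most $r$ independent linear forms, such that the first is the sum of the coordinates and no nonzero light vector of the block is annihilated by all of them. Such a list exists by the Gilbert--Varshamov argument.

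Given $u$, treat the blocks in turn. In each block, evaluate the forms in order until one equals $1$ or the list ends. The possible sequences of answers form a complete prefix code. For a word $c$ of this code, of length $k$, let $U_c$ be the set of all $u$ with answers $c$, and let $X_c=\{x:(x_1,\dots,x_k)=c\}$. Both are affine subspaces of codimension $k$, and each of the families $(U_c)$ and $(X_c)$ partitions $G$.

A light vector of $U_c$ vanishes on exactly those blocks with no answer $1$. So all light vectors of $U_c$ are supported on the reserved coordinates and on $m$ fixed blocks, that is, on at most $n/2$ coordinates. Hence the direction space of $U_c$ has an $n/2$-dimensional subspace $L_c$ that contains the first $k$ unit vectors and all differences of light vectors of $U_c$.

Match the $2^{n/2-k}$ cosets of $L_c^\perp$ in $X_c$ with the $2^{n/2-k}$ cosets of $L_c$ in $U_c$. On the coset $A$ matched with $v+L_c$, define $f$ as follows.
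\begin{itemize}
\item If $v+L_c$ contains no light vector, put $f(x)=v\cdot x$.
\item Otherwise, put $p=\lfloor n/4\rfloor+1$, and take affine coordinates $(x',y)\in\F_2^p\times\F_2^{n/2-p}$ on $A$. Put $f=\phi(y)\cdot x'$, where $\phi$ is injective and avoids the $x'$-coefficient vectors of the functions $(u\cdot x)|_A$ with $u$ light. This is possible because $2^{n/2-p}$ and $B(n,m)$ are both at most $2^{p-1}$.
\end{itemize}

\emph{Theorem 3:} The function $f$ of Construction 3 is $m$-resilient, and
\[
N_f\ge2^{n-1}-2^{n/2-1}-3^{4m}\,r^{\lfloor m/2\rfloor}\,2^{n/4}.
\]

\emph{Proof:} A piece of the first kind contributes $\pm2^{n/2}$ to $W_f$ on $v+L_c$, and $0$ elsewhere. These cosets are disjoint and contain no light vector. A piece of the second kind contributes $0$ at light vectors, and at most $2^p\le2^{n/4+1}$ in modulus elsewhere. So $f$ is $m$-resilient, and it remains to count the pieces of the second kind.

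There is one such piece for each word $c$ produced by a light vector $u$. In each block the answer $1$ comes never, at the first form, or later. In the last case $u$ has at least two ones in the block, so this case occurs at most $\lfloor m/2\rfloor$ times. Hence there are at most $3^{4m}r^{\lfloor m/2\rfloor}$ such words. $\Box$

For fixed $m\ge2$, Theorem 3 replaces the factor $n^{m/2}$ in (\ref{old}) by $(\log n)^{\lfloor m/2\rfloor}$. For $m=1$ it does not improve on \cite{ZP2}.

Beyond the range of Theorem 1 we still determine the Walsh maximum up to a polynomial factor. We use Tarannikov's quasilinear pairs of variables \cite{Tar}, but choose the pair independently in each branch.

\emph{Construction 4:} Let $f_0$ be a uniformly random constant. For $j\ge1$, choose a uniformly random pair $\{b,c\}$ among $2j$ coordinates, and two independent copies $f^{(0)},f^{(1)}$ of $f_{j-1}$. Put
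\[
f_j(x)=x_b\oplus f^{(x_b\oplus x_c)}(x'),
\]
where $x'$ consists of the other $2j-2$ coordinates.

\emph{Theorem 4:} For all $0\le m\le n-2$, the minimum of $\|W_f\|_\infty$ over the $m$-resilient functions of $n$ variables lies between $\max(2^{n/2},2^{m+2})$ and $Cn^{7/4}\max(2^{n/2},2^{m+2})$.

\emph{Proof:} The lower bound follows from Parseval's equation and \cite{SM}. For the upper bound, note that $W_{f_j}(u)=0$ if $u_b=u_c$, and otherwise
\[
W_{f_j}(u)=2\big(W_{f^{(0)}}(u')\pm W_{f^{(1)}}(u')\big).
\]
By induction, $W_{f_j}$ is supported on the vectors of weight $j$, so $f_j$ is $(j-1)$-resilient. For $wt(u)=j$, the variable $Y_j=2^{-j}W_{f_j}(u)$ is symmetric, and its law does not depend on $u$. It is the sum of two independent copies of $Y_{j-1}$ with probability $j/(2j-1)$, and it is $0$ otherwise.

Fix $k\ge1$, and put $\lambda=k^{-3/4}/2$ and $e_j=\Ex e^{\lambda Y_j}-1$. Then
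\[
e_0\le\lambda^2,\qquad e_j=\frac{2j}{2j-1}\,e_{j-1}\Big(1+\frac{e_{j-1}}2\Big).
\]
Since $\prod_{j\le k}\frac{2j}{2j-1}\le2\sqrt k$, induction gives $e_j\le2\sqrt k\,\lambda^2(1+\frac1{2k})^j\le1/k$ for $j\le k$. Hence $\Pr(|Y_k|>(2k+2)/\lambda)\le4e^{-2k-2}<4^{-k}$. So some outcome has $\|W_{f_k}\|_\infty\le8k^{7/4}2^k$.

Take $k=\min(\lfloor n/2\rfloor,n-m-1)$, and add $n-2k$ new variables linearly. The result is $(n-k-1)$-resilient, hence $m$-resilient. Its Walsh maximum is at most $8k^{7/4}2^{n-k}$, where $n-k=\max(\lceil n/2\rceil,m+1)$. $\Box$

\emph{Corollary 2:} For large even $n$, the conjectured bound (\ref{conj}) fails for every $m$ with $0.16n\le m\le n/2-2$.

\emph{Proof:} For $m\le0.3n$, use Theorem 1, the bound $B(n,m)\le2^{nH(m/n)}$, and the inequality $H(\mu)\le3.97\mu$ for $\mu\ge0.16$. For $m\ge0.3n$, Theorem 4 gives $\Delta_f\le Cn^{7/4}2^{n/2}<2^{0.55n-2}$. $\Box$

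\section{Conclusion and an Open Problem}

We have shown that the bent bound is attained asymptotically by resilient functions of every order up to $n/2-2\sqrt{n\ln n}$, with optimal degree when $n$ is even. In particular, the largest order of an SAO function is $(1/2-o(1))n$.

Two gaps remain. First, we have not decided (\ref{conj}) for $m<0.16n$, although Theorem 3 comes within a power of $\log n$ of it for fixed $m$. Second, asymptotic optimality is impossible when $n/2-m=O(\sqrt n)$, while we prove that it is possible when $n/2-m\ge2\sqrt{n\ln n}$. Between these ranges we have only Theorem 4.

\emph{Open Problem:} Do asymptotically optimal $m$-resilient functions exist whenever $(n/2-m)/\sqrt n\to\infty$?

\end{document}
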